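\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill$\Box$}

\title{Convergence Rates in Linear Stochastic Approximation\\
by a Change of Step Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Kouritzin--Sadeghi theorem on the algorithm
$h_{k+1}=h_k+k^{-\chi}(b_k-A_kh_k)$, where $\chi\in(0,1)$ and the $A_k$ are
symmetric, positive semidefinite matrices. The theorem yields
$|h_n-h|=o(n^{-\gamma})$, for $\gamma\in[0,\chi)$, whenever
$\sum_{k\le n}(A_k-A)=o(n^\chi)$ for a positive definite $A$ and
$\sum_{k\le n}(b_k-A_kh)=o(n^{\chi-\gamma})$.
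The algorithm is compared with a constant-matrix recursion whose step size is
$k^{-\chi}(1+\tr A_k)$. After one explicit change of variables, the error
contracts at every late step up to a negligible remainder, even though the
$A_k$ may be unbounded. No blocks, long matrix products or auxiliary
convergence theorems are needed.
\end{abstract}

\section{Introduction}

Many recursive procedures in signal processing, econometrics and machine
learning update an estimate by the linear rule
\begin{equation}\label{alg}
h_{k+1}=h_k+\frac1{k^\chi}(b_k-A_kh_k),\qquad k=1,2,\dots
\end{equation}
(see, e.g., \cite{KY}, \cite{SK}). The basic example is the regression of a
response $y_{k+1}$ on a vector $x_k$. There $A_k=x_kx_k^T$ and $b_k=y_{k+1}x_k$,
and the target is $h=A^{-1}b$, where $A$ and $b$ are the means of $A_k$ and
$b_k$. Data with heavy tails or long-range dependence need not satisfy the
customary moment and mixing conditions, but they often obey a Marcinkiewicz
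strong law of large numbers. Kouritzin and Sadeghi \cite{KS} showed that such a
law for the coefficients is by itself enough to give an almost sure rate for
$h_n$. Our purpose is to reprove their theorem, with the same hypotheses and
conclusions, in about a page.

Pathwise results that pass from averages of the coefficients to the solution
of a linear algorithm have a long history. Convergence was treated by
Gy\"orfi \cite{Gy}, Walk and Zsid\'o \cite{WZ} and Kouritzin \cite{K96}, and rates
by Chong, Wang and Kulkarni \cite{CWK} and Tadi\'c \cite{Ta}. The difficulty is
that a single factor $I-k^{-\chi}A_k$ need not be a strict contraction, while
$\|A_k\|$ can be almost as large as $k^\chi$. The proof in \cite{KS} therefore
waits for contraction to accumulate. It first analyzes an auxiliary algorithm
with $A$ in place of $A_k$. It then cuts time into blocks, expands the matrix
product over each block, proves convergence at the block endpoints and finally
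fills in the interiors. A five-part technical lemma supplies the estimates.

We work one step at a time instead. Subtracting an average of the noise and
multiplying by a matrix close to $I$ should replace $I-k^{-\chi}A_k$ by
$I-k^{-\chi}A$. However, the cost is an error $o(k^{-\chi}(1+\|A_k\|))$, and this
can swamp a contraction of size $k^{-\chi}$ (see Remark \ref{why}). The remedy
is to aim at a different recursion. The matrices
\[
A_k\qquad\mbox{and}\qquad \frac{1+\tr A_k}{1+\tr A}\,A
\]
have the same limiting average, so the same device replaces the first by the
second. The second is positive definite, and it is large whenever $A_k$ is
large. Hence, the contraction dominates the error at every late step.

Let us separate what is borrowed from what is new. Near-identity
transformations are the classical tool of averaging theory \cite{BM}, and were
applied to discrete-time adaptive systems in \cite{BFS} and \cite{SK}.
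Subtracting averaged noise is a form of the perturbed-state method \cite{KY}.
Recently, Chandak \cite{Ch} and Chandak, Yadav, \"Ozg\"ur and Bambos \cite{CYOB}
used it, following Bravo and Cominetti \cite{BC}, to obtain one-step
inequalities. Liu, Xie and Zhang \cite{LXZ} obtain such an inequality from a
Poisson-equation correction. These recent works assume a uniformly Lipschitz
operator and a probabilistic model for the noise, so they do not cover
Theorem \ref{main} below. Positive semidefiniteness serves here, as in
\cite{K96} and \cite{KS}, to control norms by a linear functional, and the
closing scalar argument is of the type introduced by Chung \cite{Chung}.
In regression, $1+\tr A_k=1+|x_k|^2$ is the factor familiar from normalized
least-mean-squares filters, although we do not alter the algorithm. What we
believe to be new is putting this factor into the step size of the
\emph{averaged} recursion, which is what makes blocks unnecessary.

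Section 2 fixes notation and states the theorem, and Section 3 proves it. The
Appendix compares two of the hypotheses and is not needed for the proof.

\section{Notation and Theoretical Result}

\subsection{Notation List}
$|x|$ is the Euclidean norm on $\mathbb R^d$ and $\|C\|$ is the corresponding
operator norm.\\
$\tr C$ is the trace of $C$, so $\|C\|\le\tr C$ if $C$ is symmetric and positive
semidefinite.\\
$t^+=\max\{t,0\}$, and an empty sum is $0$.\\
$p_k=o(q_k)$ means that the norm of $p_k/q_k$ tends to $0$ as $k\to\infty$.

\subsection{Main Results}
The result is deterministic; for random coefficients it is applied to each
sample path. Fix $\chi\in(0,1)$, symmetric positive semidefinite $d\times d$
matrices $\{A_k\}_{k=1}^\infty$ and vectors $\{b_k\}_{k=1}^\infty$ in
$\mathbb R^d$. Let $\{h_k\}_{k=1}^\infty$ solve \eqref{alg} from an arbitrary
$h_1\in\mathbb R^d$. The following is Theorem 1 of \cite{KS}.

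\begin{theorem}\label{main}
Let $\gamma\in[0,\chi)$ and $h\in\mathbb R^d$, and let $A$ be symmetric and
positive definite.

\smallskip\noindent{\bf a)} The two conditions
\begin{align}
\frac1{n^\chi}\sum_{k=1}^n(A_k-A)&\to0,\label{HA}\\
\frac1{n^{\chi-\gamma}}\sum_{k=1}^n(b_k-A_kh)&\to0\label{Hb}
\end{align}
imply that $|h_n-h|=o(n^{-\gamma})$.

\smallskip\noindent{\bf b)} In the other direction, if $k^{1-\chi}|h_k-h|\to0$ and
\begin{equation}\label{HC}
\sup_n\frac1{n^\chi}\sum_{k=1}^nk^{\chi-1}\|A_k\|<\infty,
\end{equation}
then $n^{-\chi}\sum_{k=1}^n(b_k-A_kh)\to0$.
\end{theorem}

\begin{remark}\rm
Condition \eqref{HC} is automatic under \eqref{HA}; see Lemma \ref{comp} in the
Appendix.
\end{remark}

For $h=A^{-1}b$ we have $b_k-A_kh=(b_k-b)-(A_k-A)h$. Part a) therefore gives the
form of the result to which Marcinkiewicz strong laws are applied in \cite{KS}.

\begin{corollary}
Let $\gamma\in[0,\chi)$ and $b\in\mathbb R^d$, and let $A$ be symmetric and
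positive definite. If $\sum_{k=1}^n(A_k-A)$ and $\sum_{k=1}^n(b_k-b)$ are both
$o(n^{\chi-\gamma})$, then $|h_n-A^{-1}b|=o(n^{-\gamma})$.
\end{corollary}

\section{The proof of Theorem \ref{main}}

Put $\mu_k=k^{-\chi}$, $e_k=h_k-h$ and $z_k=b_k-A_kh$, so that \eqref{alg} reads
\begin{equation}\label{err}
e_{k+1}=(I-\mu_kA_k)e_k+\mu_kz_k.
\end{equation}

\noindent{\bf Part a) Step 1:} Choose a step size that dominates the
coefficients.\\
Let
\[
a_k=1+\tr A_k,\qquad \nu_k=a_k\mu_k,\qquad B=\frac{A}{1+\tr A}.
\]
Since $\|A_k\|\le\tr A_k$ and $\chi<1$,
\begin{equation}\label{dom}
\frac1k+\mu_k\|A_k\|\le\nu_k,\qquad \frac1k=o(\nu_k),\qquad
\sum_{k=1}^\infty\nu_k=\infty.
\end{equation}
Subtracting consecutive partial sums in \eqref{HA} shows that $\mu_kA_k\to0$,
so $\nu_k\to0$. The eigenvalues of $B$ lie in $[\lambda,1]$ for some
$\lambda>0$. Hence, $\|I-\nu_kB\|\le1-\lambda\nu_k$ for large $k$.

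\medskip\noindent{\bf Step 2:} Change variables so that $I-\mu_kA_k$ becomes
$I-\nu_kB$.\\
Define
\[
w_k=\mu_k\sum_{j<k}z_j,\qquad T_k=\mu_k\sum_{j<k}(A_j-a_jB),\qquad
u_k=e_k-w_k,\qquad v_k=(I+T_k)u_k.
\]
Then $w_k=o(k^{-\gamma})$ by \eqref{Hb}. Also, $T_k\to0$ by \eqref{HA}, because
\[
A_j-a_jB=(A_j-A)-\tr(A_j-A)\,B.
\]
With $\delta_k=\mu_k/\mu_{k+1}-1\in[0,\frac1k]$, the definitions give
\begin{equation}\label{inc}
(1+\delta_k)w_{k+1}=w_k+\mu_kz_k,\qquad
(1+\delta_k)T_{k+1}=T_k+\mu_kA_k-\nu_kB.
\end{equation}
Using the first equation to eliminate $z_k$ from \eqref{err}, we find
\begin{equation}\label{id1}
u_{k+1}=(I-\mu_kA_k)u_k+r_k,\qquad
\mbox{where}\quad r_k=\delta_kw_{k+1}-\mu_kA_kw_k.
\end{equation}
The second equation gives
\begin{equation}\label{id2}
\begin{split}
(I+T_{k+1})(I-\mu_kA_k)&=I+T_k-\nu_kB-T_{k+1}(\delta_kI+\mu_kA_k)\\
&=(I-\nu_kB)(I+T_k)+E_k,
\end{split}
\end{equation}
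where $E_k=\nu_kBT_k-T_{k+1}(\delta_kI+\mu_kA_k)$. Multiplying \eqref{id1} by
$I+T_{k+1}$ and applying \eqref{id2}, we obtain
\begin{equation}\label{new}
v_{k+1}=(I-\nu_kB)v_k+E_ku_k+(I+T_{k+1})r_k.
\end{equation}
By the first bound in \eqref{dom}, the remainders satisfy
\begin{equation}\label{small}
\|E_k\|\le\nu_k(\|T_k\|+\|T_{k+1}\|)=o(\nu_k),\qquad
|r_k|\le\nu_k(|w_k|+|w_{k+1}|)=o(\nu_kk^{-\gamma}).
\end{equation}

\medskip\noindent{\bf Step 3:} Read off the rate from a scalar inequality.\\
For large $k$ we have $\|T_k\|\le\frac12$, and so $|u_k|\le2|v_k|$. Let
$g_k=k^\gamma|v_k|$. Since $(k+1)^\gamma\le(1+\frac\gamma k)k^\gamma$, equation
\eqref{new} yields, for large $k$,
\[
g_{k+1}\le\Big(1+\frac\gamma k\Big)\big(1-\lambda\nu_k+2\|E_k\|\big)g_k
+4k^\gamma|r_k|.
\]
By \eqref{dom} and \eqref{small}, the coefficient of $g_k$ is
$1-\lambda\nu_k+o(\nu_k)$ and the last term is $o(\nu_k)$. Thus, given
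$\epsilon>0$, all large $k$ satisfy
$g_{k+1}\le(1-\frac\lambda2\nu_k)g_k+\frac\lambda2\nu_k\epsilon$, and therefore
\[
(g_{k+1}-\epsilon)^+\le e^{-\lambda\nu_k/2}(g_k-\epsilon)^+.
\]
As $\sum_k\nu_k=\infty$, it follows that $\limsup_kg_k\le\epsilon$. Hence,
$g_k\to0$ and, for large $k$,
\[
k^\gamma|e_k|\le k^\gamma|u_k|+k^\gamma|w_k|\le2g_k+k^\gamma|w_k|\to0.
\]
This proves part a).

\medskip\noindent{\bf Part b)} Here we sum by parts, as in \cite{KS}. By
\eqref{err}, $z_k=k^\chi(e_{k+1}-e_k)+A_ke_k$, so
\[
\sum_{k=1}^nz_k=n^\chi e_{n+1}
+\sum_{k=1}^n\big[A_k-(k^\chi-(k-1)^\chi)I\big]e_k.
\]
The matrix in brackets has norm at most $1+\|A_k\|$. By \eqref{HC} and
$\sum_{k\le n}k^{\chi-1}\le n^\chi/\chi$, there is a $C$ with
$\sum_{k\le n}k^{\chi-1}(1+\|A_k\|)\le Cn^\chi$ for all $n$. Given $\epsilon>0$,
we have $|e_k|\le\epsilon k^{\chi-1}$ for all but finitely many $k$. In
particular, $e_{n+1}\to0$, and
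\[
\limsup_{n\to\infty}\frac1{n^\chi}\Big|\sum_{k=1}^nz_k\Big|\le C\epsilon.
\]
Letting $\epsilon\to0$ completes the proof. \eproof

\begin{remark}\label{why}\rm
The factor $a_k$ is what makes Step 2 work. With the obvious choice $a_k=1$ and
$B=A$, identity \eqref{id2} still holds but $E_k$ need not be $o(\mu_k)$. For
instance, take $d=1$ and $A=1$, with $A_k=1+k^{3\chi/4}$ when $k$ is a power of
$2$ and $A_k=1$ otherwise. Then \eqref{HA} holds, yet $T_{k+1}A_k\to\infty$, and
so $|E_k|/\mu_k\to\infty$, along the powers of $2$.
\end{remark}

\section{Appendix}

For completeness, we include a short proof of the comparison made in Lemma 1 of
\cite{KS}.

\begin{lemma}\label{comp}
Condition \eqref{HA} implies condition \eqref{HC}.
\end{lemma}

\proof
By \eqref{HA}, there is a $C$ such that
$\sum_{k\le n}\|A_k\|\le\tr\sum_{k\le n}A_k\le Cn$ for all $n$. Thus, every
partial sum of $\|A_k\|-C$ is nonpositive. The weights $k^{\chi-1}$ are positive
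and decreasing, so summation by parts gives
$\sum_{k\le n}k^{\chi-1}(\|A_k\|-C)\le0$. Consequently,
$\sum_{k\le n}k^{\chi-1}\|A_k\|\le Cn^\chi/\chi$. \eproof

\begin{thebibliography}{99}

\bibitem{BFS} Bai, E.-W., Fu, L.-C. and Sastry, S. S. (1986).
{\it Averaging analysis for discrete time and sampled data adaptive systems.}
Memorandum UCB/ERL M86/67, University of California, Berkeley.

\bibitem{BM} Bogoliubov, N. N. and Mitropolsky, Y. A. (1961).
{\it Asymptotic Methods in the Theory of Non-Linear Oscillations.}
New York: Gordon and Breach.

\bibitem{BC} Bravo, M. and Cominetti, R. (2024).
{\it Stochastic fixed-point iterations for nonexpansive maps: convergence and
error bounds.} SIAM J. Control Optim. {\bf 62}, pp. 191--219.

\bibitem{Ch} Chandak, S. (2026).
{\it Concentration and mean-square bounds for contractive stochastic
approximation: a unified elementary approach.} arXiv:2607.17595.

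\bibitem{CYOB} Chandak, S., Yadav, A. K., \"Ozg\"ur, A. and Bambos, N. (2026).
{\it Heavy-tailed and long-range dependent noise in stochastic approximation:
a finite-time analysis.} arXiv:2603.19648.

\bibitem{CWK} Chong, E. K. P., Wang, I.-J. and Kulkarni, S. R. (1999).
{\it Noise conditions for prespecified convergence rates of stochastic
approximation algorithms.} IEEE Trans. Inform. Theory {\bf 45}, pp. 810--814.

\bibitem{Chung} Chung, K. L. (1954).
{\it On a stochastic approximation method.}
Ann. Math. Statist. {\bf 25}, pp. 463--483.

\bibitem{Gy} Gy\"orfi, L. (1984).
{\it Adaptive linear procedures under general conditions.}
IEEE Trans. Inform. Theory {\bf 30}, pp. 262--267.

\bibitem{K96} Kouritzin, M. A. (1996).
{\it On the convergence of linear stochastic approximation procedures.}
IEEE Trans. Inform. Theory {\bf 42}, pp. 1305--1309.

\bibitem{KS} Kouritzin, M. A. and Sadeghi, S. (2015).
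{\it Convergence rates and decoupling in linear stochastic approximation
algorithms.} arXiv:1501.02414.

\bibitem{KY} Kushner, H. J. and Yin, G. (2003).
{\it Stochastic Approximation and Recursive Algorithms and Applications.}
Second edition. New York: Springer.

\bibitem{LXZ} Liu, X., Xie, Z. and Zhang, S. (2026).
{\it Almost sure convergence rates of stochastic approximation and
reinforcement learning via a Poisson-Moreau drift.} arXiv:2605.07104.

\bibitem{SK} Solo, V. and Kong, X. (1995).
{\it Adaptive Signal Processing Algorithms: Stability and Performance.}
Englewood Cliffs, NJ: Prentice-Hall.

\bibitem{Ta} Tadi\'c, V. B. (2004).
{\it On the almost sure rate of convergence of linear stochastic approximation
algorithms.} IEEE Trans. Inform. Theory {\bf 50}, No. 2.

\bibitem{WZ} Walk, H. and Zsid\'o, L. (1989).
{\it Convergence of the Robbins-Monro method for linear problems in a Banach
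space.} J. Math. Anal. Appl. {\bf 139}, pp. 152--177.

\end{thebibliography}
\end{document}
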